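\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newcommand{\C}{{\bf C}}
\newcommand{\cauchy}{{\cal C}}
\newcommand{\scatter}{{\cal R}}
\newcommand{\inv}{{\cal I}}
\newcommand{\nonlin}{{\cal N}}
\newcommand{\schwartz}{{\cal S}}
\newenvironment{proof}[1][Proof]{\begin{trivlist}\item[\hskip\labelsep
{\it #1. }]}{\hfill$\Box$\end{trivlist}}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}

\begin{document}

\title{A short proof of the weighted Sobolev estimates for a planar
scattering map}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Brown, Ott and Perry on the
Davey-Stewartson II scattering map in weighted $L^2$ Sobolev spaces.
The estimates are derived from the inequalities of Hausdorff-Young and
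Stein-Weiss and the similarity principle, without a series expansion.
\end{abstract}

\section{Introduction}

The subject of this note is the scattering map $\scatter$ of the
$\bar\partial$ system (\ref{dbar}) below. This map is a nonlinear
relative of the Fourier transform in the plane. Fokas and Ablowitz
\cite{FA} used it to linearize the Davey-Stewartson II equation, and
Brown and Uhlmann \cite{BU} applied it to the inverse conductivity
problem. The Fourier transform exchanges smoothness and decay, and we
are concerned with the corresponding property of $\scatter$.

Beals and Coifman \cite{BC} and Sung \cite{Sung} developed the theory of
$\scatter$ on the Schwartz class $\schwartz$, and Brown \cite{Brown}
treated small potentials in $L^2$. To describe the later work, let
$\langle x\rangle=(1+|x|^2)^{1/2}$ and let $H^{\alpha,\beta}$ be the
space with norm
$$
\|f\|_{H^{\alpha,\beta}}=\|\langle\cdot\rangle^\alpha\hat f\|_2
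+\|\langle\cdot\rangle^\beta f\|_2 .
$$
Local Lipschitz continuity of $\scatter$ was proved on $H^{1,1}$ by
Perry \cite{Perry}, from $H^{\alpha,\alpha}$ to $L^2$ by Astala, Faraco
and Rogers \cite{AFR}, and from $H^{\alpha,\beta}$ to $H^{\beta,\alpha}$,
$0<\alpha,\beta<1$, by Brown, Ott and Perry \cite{BOP}. The last paper
also shows that $\scatter(q)-\hat q$ has twice the smoothness and decay
of $\hat q$ when $\alpha,\beta<1/2$. Afterwards Nachman, Regev and Tataru
\cite{NRT} proved, using concentration compactness, that $\scatter$ is a
diffeomorphism of $L^2$, and Perry \cite{Lectures} used their ideas to
streamline the $H^{1,1}$ theory. Our purpose is to give a simple proof of
the theorem of \cite{BOP}.

We keep the normalizations of \cite{BOP,Perry}. Integrals are taken over
$\C$ with respect to area, and $e_k(x)=\exp(\bar k\bar x-kx)$, so that
$|e_k|=1$ and $e_{k+h}=e_ke_h$. The Fourier transform, its inverse and
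the Cauchy transform are
$$
\hat f(k)=\frac1\pi\int e_k(x)f(x)\,dx,\qquad \check f(x)=\hat f(-x),
\qquad \cauchy f(x)=\frac1\pi\int\frac{f(y)}{x-y}\,dy .
$$
The Fourier transform is an isometry of $L^2$, and of $H^{\alpha,\beta}$
onto $H^{\beta,\alpha}$, while $\bar\partial\,\cauchy f=f$. For
$q\in\schwartz$ and $k\in\C$, let $(\mu_1,\mu_2)$ be the bounded solution
of
\begin{equation}\label{dbar}
\bar\partial\mu_1=\tfrac12e_kq\bar\mu_2,\qquad
\bar\partial\mu_2=\tfrac12e_kq\bar\mu_1,\qquad
\lim_{|x|\to\infty}(\mu_1,\mu_2)(x,k)=(1,0).
\end{equation}
The scattering map and its nonlinear part are
$$
\scatter(q)(k)=\frac1\pi\int e_k(x)q(x)\bar\mu_1(x,k)\,dx,\qquad
\nonlin(q)=\scatter(q)-\hat q .
$$
We also put $\inv(f)=\overline{\scatter(\bar f)}$. It is classical that
\begin{equation}\label{inverse}
\scatter(\schwartz)\subset\schwartz\qquad\mbox{and}\qquad
\inv\circ\scatter=\scatter\circ\inv=\mbox{identity on }\schwartz ;
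\end{equation}
see \cite{BC,Sung}, and \cite{Perry} for the present normalization. As in
\cite{BOP}, we quote (\ref{inverse}) in order to identify $\inv$ as the
inverse map. None of our estimates depends on it.

\begin{theorem}\label{main}
Let $0<\alpha,\beta<1$. The map $\scatter$ extends continuously from
$\schwartz$ to a map $H^{\alpha,\beta}\to H^{\beta,\alpha}$. There is a
constant $C=C(\alpha,\beta)$ so that the following hold whenever
$\|q\|_{H^{\alpha,\beta}}\le M_0$ and $\|q'\|_{H^{\alpha,\beta}}\le M_0$.

a) We have
$$
\|\scatter(q)-\scatter(q')\|_{H^{\beta,\alpha}}
\le Ce^{CM_0}\|q-q'\|_{H^{\alpha,\beta}} .
$$

b) If $\alpha,\beta<1/2$, then
\begin{equation}\label{gain}
\|\nonlin(q)-\nonlin(q')\|_{H^{2\beta,2\alpha}}
\le Ce^{CM_0}\|q-q'\|_{H^{\alpha,\beta}} ,
\end{equation}
and in particular
$\|\scatter(q)-\hat q\|_{H^{2\beta,2\alpha}}\le CM_0e^{CM_0}$.

c) The same statements hold for $\inv$, with $\check q$ in place of
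$\hat q$, and $\inv:H^{\beta,\alpha}\to H^{\alpha,\beta}$ is the inverse
of $\scatter$.
\end{theorem}

This contains the theorem of \cite{BOP}. The Lipschitz form of b) and the
explicit dependence on $M_0$ are by-products of the proof.

The whole theorem follows from (\ref{gain}). To prove that estimate, we
write $\nonlin(q)$ as the integral in $x$ of a product of three factors:
the modulated potential, an oscillatory Cauchy transform of the
potential, and $\mu_2$. The last two factors belong to one Banach space
$X$ of functions of $(x,k)$, built on $L^4(\C^2)$. Each of them supplies
half of the decay and smoothness claimed in (\ref{gain}).

In \cite{BOP}, $\scatter(q)$ is instead expanded to an order that depends
on $\alpha$ and $\beta$. The terms are estimated with Brascamp-Lieb
inequalities in Lorentz spaces, which require a study of two matroid
polytopes. The remainder is estimated with a compactness argument, the
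$\bar\partial$ equation in $k$, and the results of \cite{AFR}. We need
none of these steps, nor any theorem of \cite{NRT}.

Several ideas below come from earlier work. Working in $L^4$ and moving a
Cauchy transform onto $e_kq$ are taken from \cite{NRT}, and the case $s=0$
of (\ref{L4}) also follows from the maximal function estimate proved
there. Our proof of (\ref{L4}) adapts Lieb's argument for the ambiguity
function \cite{Lieb}, with the Stein-Weiss inequality in place of
Young's. Lemma \ref{similar} is a form of the similarity principle of Bers
and Vekua \cite{Vekua}. Its use for bounds that ignore the oscillating
factor is well known; see \cite{BBR} and, for a recent instance,
\cite{Chen}. The new ingredients are the space $X$ and the weighted
estimates which allow us to solve (\ref{dbar}) in it.

Section \ref{solve} solves (\ref{dbar}) for fixed $k$. Section
\ref{space} introduces $X$ and repeats the construction there. Section
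\ref{term} estimates $\nonlin$ and proves the theorem.

\section{Solving the $\bar\partial$ system}\label{solve}

Until the last two paragraphs of the paper, we fix
$0<\alpha,\beta<1/2$ and take $q\in\schwartz$ with
$\|q\|_{H^{\alpha,\beta}}\le M_0$. Constants $C$ depend only on the
exponents, and $K$ denotes any constant of the form $Ce^{CM_0}$. Both may
change from line to line.

We first collect the inequalities that we need. Let
$$
J_\lambda f(x)=\int\frac{|f(y)|}{|x-y|^\lambda}\,dy .
$$
The theorem of Stein and Weiss \cite{SW} states, in the case of conjugate
exponents and equal weights, that
\begin{equation}\label{SW}
\||x|^sJ_\lambda f\|_{p'}\le C\||x|^sf\|_p ,\qquad
1<p<2,\quad\lambda=4/p',\quad|s|<2/p' .
\end{equation}
Taking $p=4/3$ and using H\"older's inequality, we find that for
$|s|<1/2$ and any real $\sigma$,
\begin{equation}\label{basic}
\||x|^sJ_1(fg)\|_4\le C\||x|^{s-\sigma}f\|_2\,\||x|^\sigma g\|_4 .
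\end{equation}
If $p<2$ is close to $2$, then $H^{\alpha,\beta}\subset L^p\cap L^{p'}$ by
the inequalities of H\"older and Sobolev. As $|x|^{-1}$ lies in $L^p$ on
the unit disc and in $L^{p'}$ off it, we have
\begin{equation}\label{sup}
\|J_1q\|_\infty\le CM_0 .
\end{equation}

Define $T_kf=\frac12\cauchy(e_kq\bar f)$. Since $|T_kf|\le J_1(qf)$, the
operator $T_k$ is bounded on $L^4(\C)$. It is linear over the reals, and
we regard all spaces as real Banach spaces. The next lemma bounds
$(I-tT_k)^{-1}$ pointwise by a positive operator that does not depend
on $k$.

\begin{lemma}\label{similar}
Let $u\in L^4(\C)$, $-1\le t\le1$ and $g=u-tT_ku$. Then, almost
everywhere,
$$
|u|\le|g|+KJ_1(qg).
$$
\end{lemma}

\begin{proof}
Put $a=\frac t2e_kq$ and $v=u-g=\cauchy(a\bar u)$. Let $b=a\bar v/v$ where
$v\ne0$ and $b=0$ elsewhere, so that $\bar\partial v=bv+a\bar g$. Since
$|b|\le|q|$, the function $\phi=\cauchy b$ satisfies
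$\|\phi\|_\infty\le CM_0$ by (\ref{sup}), and
$$
\bar\partial(e^{-\phi}v)=e^{-\phi}a\bar g\in L^{4/3}.
$$
To justify the product rule here, apply it with mollifications $\phi_n$
of $\phi$, and note that $\phi_n\to\phi$ boundedly almost everywhere and
$\bar\partial\phi_n\to b$ in $L^2$. The function
$e^{-\phi}v-\cauchy(e^{-\phi}a\bar g)$ is thus entire and in $L^4$, so it
vanishes. Hence $|v|\le e^{2\|\phi\|_\infty}J_1(qg)$.
\end{proof}

We will use the method of continuity twice, in the following form.
Suppose that $T$ is bounded on a Banach space and that
\begin{equation}\label{apriori}
\|u\|\le K\|u-tTu\|\qquad\mbox{for all $u$ and all }t\in[-1,1].
\end{equation}
If $I-tT$ is invertible, then so is $I-t'T$ when $|t-t'|K\|T\|<1$. Starting
from $t=0$, we reach $t=\pm1$ in finitely many steps. Thus
$I-T^2=(I-T)(I+T)$ has an inverse of norm at most $K^2$.

By Lemma \ref{similar} and (\ref{basic}), $T_k$ satisfies (\ref{apriori})
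on $L^4(\C)$. Since $T_k1\in L^4$, we may set
\begin{equation}\label{mu}
\mu_2=(I-T_k^2)^{-1}T_k1,\qquad\mu_1=1+T_k\mu_2 ,
\end{equation}
and then $\mu_2=T_k\mu_1$. The functions $q\bar\mu_j$ lie in
$L^1\cap L^4$, so $T_k\mu_1$ and $T_k\mu_2$ are continuous and vanish at
infinity. Therefore (\ref{mu}) solves (\ref{dbar}). Conversely, a bounded
solution of (\ref{dbar}) satisfies $\mu_1=1+T_k\mu_2$ and
$\mu_2=T_k\mu_1\in L^4$ by Liouville's theorem, so it is given by
(\ref{mu}).

\section{Estimates in both variables}\label{space}

For a function $F(x,k)$, we write $\|F\|_4$ for the norm in $L^4(\C^2)$.
Smoothness in $k$ will be measured with
$$
\tau_hF(x,k)=F(x,k+h),\qquad\Delta_h=\tau_h-I,\qquad
d\nu(h)=|h|^{-2-4\beta}\,dh .
$$
The substitution $h\mapsto h/x$ gives
$\int|e_h(x)-1|^2\,d\nu(h)=c^2|x|^{4\beta}$, where $0<c<\infty$ because
$0<\beta<1/2$. By Tonelli's theorem, every measurable $f$ on $\C$
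satisfies
\begin{equation}\label{diff}
\Bigl(\int\|(e_h-1)f\|_2^2\,d\nu(h)\Bigr)^{1/2}=c\,\||x|^{2\beta}f\|_2 .
\end{equation}

Let $w=1+|k|^\alpha+|x|^\beta$, and let $X$ consist of the functions on
$\C^2$ with finite norm
$$
\|F\|_X=\|wF\|_4+[F],\qquad
[F]=\Bigl(\int\||x|^{-\beta}\Delta_hF\|_4^2\,d\nu(h)\Bigr)^{1/2}.
$$
This space is complete, by Fatou's lemma, and its norm is unchanged by
the reflection $k\mapsto-k$. The choice of weights reflects (\ref{diff}).
Smoothness of order $2\beta$ in $k$ costs a factor $|x|^{2\beta}$, and
$|x|^{-\beta}$ reduces the cost to the factor $|x|^\beta$ that the
potential can bear.

Our first estimate concerns $Vf(x,k)=\cauchy(e_kf)(x)$.

\begin{lemma}\label{source}
For $f\in\schwartz$, we have $\|Vf\|_X\le C\|f\|_{H^{\alpha,\beta}}$.
\end{lemma}

\begin{proof}
We claim that for $|s|<1/2$,
\begin{equation}\label{L4}
\||x|^sVf\|_4\le C\||x|^sf\|_2,\qquad
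\||k|^sVf\|_4\le C\||k|^s\hat f\|_2 .
\end{equation}
For fixed $x$, the function $Vf(x,\cdot)$ is the Fourier transform of
$y\mapsto f(y)/(x-y)$. For fixed $k$, the function $Vf(\cdot,k)$ is the
inverse Fourier transform of $\ell\mapsto-\hat f(k+\ell)/\bar\ell$, since
both vanish at infinity and have $\bar\partial$ derivative $e_kf$. The
Hausdorff-Young inequality $\|\hat g\|_4\le\|g\|_{4/3}$ now gives
\begin{align*}
\int|Vf(x,k)|^4\,dk&\le\bigl(J_{4/3}(|f|^{4/3})(x)\bigr)^3,\\
\int|Vf(x,k)|^4\,dx&\le\bigl(J_{4/3}(|\hat f|^{4/3})(k)\bigr)^3 .
\end{align*}
Multiply the first line by $|x|^{4s}$ and integrate. Since $|4s/3|<2/3$,
we may apply (\ref{SW}) with $p=3/2$ to get
$$
\||x|^sVf\|_4^4\le\||x|^{4s/3}J_{4/3}(|f|^{4/3})\|_3^3
\le C\||x|^{4s/3}|f|^{4/3}\|_{3/2}^3=C\||x|^sf\|_2^4 .
$$
The second line gives the other half of (\ref{L4}) in the same way.

The cases $s=0,\alpha,\beta$ of (\ref{L4}) bound $\|wVf\|_4$. As
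$\Delta_hVf=V((e_h-1)f)$, the case $s=-\beta$ gives
$$
\||x|^{-\beta}\Delta_hVf\|_4\le C\|(e_h-1)|x|^{-\beta}f\|_2 ,
$$
and (\ref{diff}) then shows that $[Vf]\le C\||x|^\beta f\|_2$.
\end{proof}

Next we let $T_k$ act for all $k$ at once, by setting
$$
({\bf T}_qF)(\cdot,k)=\tfrac12\cauchy\bigl(e_kq\bar F(\cdot,k)\bigr).
$$
Note that ${\bf T}_q$ is linear in $q$.

\begin{proposition}\label{resolvent}
The operator ${\bf T}_q$ is bounded on $X$ with norm at most $C\|q\|_2$.
The inverse $S_q=(I-{\bf T}_q^2)^{-1}$ exists on $X$ and has norm at most
$K$.
\end{proposition}

\begin{proof}
Let $-1\le t\le1$, $U\in L^4(\C^2)$, and let $\omega$ be $w$ or
$|x|^{-\beta}$. We apply Lemma \ref{similar} and (\ref{basic}), with
$s=\sigma\in\{0,\beta,-\beta\}$, for each fixed $k$ and then take the
$L^4$ norm in $k$. This gives
\begin{equation}\label{weighted}
\|\omega{\bf T}_qU\|_4\le C\|q\|_2\|\omega U\|_4,\qquad
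\|\omega U\|_4\le K\|\omega(U-t{\bf T}_qU)\|_4 .
\end{equation}

Now let $F\in X$. Since $e_{k+h}=e_ke_h$, we have
\begin{equation}\label{leibniz}
\Delta_h{\bf T}_qF={\bf T}_q\Delta_hF+E_h,\qquad
E_h={\bf T}_{(e_h-1)q}\,\tau_hF .
\end{equation}
By (\ref{basic}) with $s=-\beta$ and $\sigma=\beta$,
$$
\||x|^{-\beta}E_h\|_4\le C\|(e_h-1)|x|^{-2\beta}q\|_2\,\||x|^\beta F\|_4 ,
$$
and so (\ref{diff}) yields
\begin{equation}\label{error}
\Bigl(\int\||x|^{-\beta}E_h\|_4^2\,d\nu(h)\Bigr)^{1/2}
\le C\|q\|_2\|wF\|_4 .
\end{equation}
The first inequality of (\ref{weighted}), together with (\ref{leibniz})
and (\ref{error}), shows that $\|{\bf T}_qF\|_X\le C\|q\|_2\|F\|_X$.

It remains to verify (\ref{apriori}) on $X$. Put $G=F-t{\bf T}_qF$. The
second inequality of (\ref{weighted}) gives $\|wF\|_4\le K\|wG\|_4$. By
(\ref{leibniz}),
$$
\Delta_hF-t{\bf T}_q\Delta_hF=\Delta_hG+tE_h .
$$
We use the same inequality with $U=\Delta_hF$ and $\omega=|x|^{-\beta}$,
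and then (\ref{error}), to obtain
$[F]\le K([G]+\|q\|_2\|wF\|_4)$. Hence $\|F\|_X\le K\|G\|_X$.
\end{proof}

For almost every $k$, the function $u=\frac12(S_qVq)(\cdot,k)$ lies in
$L^4(\C)$ and satisfies $u-T_k^2u=T_k1$. Comparing with (\ref{mu}), we
conclude that $\mu_2=\frac12S_qVq$.

\section{The nonlinear term}\label{term}

Set $Wq(x,k)=(V\bar q)(x,-k)$, so that
$\|Wq\|_X\le C\|q\|_{H^{\alpha,\beta}}$ by Lemma \ref{source}. Since
$\mu_1-1=T_k\mu_2$ and the kernel of $\cauchy$ is odd, we have
$$
\overline{\nonlin(q)(k)}
=\frac1{2\pi}\int e_{-k}\bar q\;\cauchy(e_kq\bar\mu_2)\,dx
=-\frac1{2\pi}\int\cauchy(e_{-k}\bar q)\,e_kq\bar\mu_2\,dx .
$$
Fubini's theorem applies because $J_1q$ is bounded and
$q\mu_2(\cdot,k)\in L^1$. Thus, almost everywhere,
\begin{equation}\label{formula}
\nonlin(q)=-\frac1{4\pi}B(Wq,\,q,\,S_qVq),
\end{equation}
where $B$ is the real trilinear map
$$
B(F,f,G)(k)=\int\overline{F(x,k)e_k(x)f(x)}\,G(x,k)\,dx .
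$$

\begin{lemma}\label{trilinear}
For $F,G\in X$ and $f\in L^2$, we have
$$
\|B(F,f,G)\|_{H^{2\beta,2\alpha}}\le C\|F\|_X\|f\|_2\|G\|_X .
$$
\end{lemma}

\begin{proof}
Write $r=B(F,f,G)$. H\"older's inequality in $x$, followed by the
Cauchy-Schwarz inequality in $k$, gives
\begin{equation}\label{holder}
\|B(F,f,G)\|_2\le\|F\|_4\|f\|_2\|G\|_4 .
\end{equation}
Placing a factor $\langle k\rangle^\alpha$ on each of $F$ and $G$, we get
$\|\langle k\rangle^{2\alpha}r\|_2\le\|wF\|_4\|f\|_2\|wG\|_4$. For the
smoothness of $r$, we write
$$
\Delta_hr=B(\Delta_hF,e_hf,\tau_hG)+B(F,(e_h-1)f,\tau_hG)
+B(F,f,\Delta_hG).
$$
The value of $B$ does not change if its arguments are multiplied by
powers of $|x|$ whose exponents add up to zero. Hence (\ref{holder})
implies
\begin{align*}
\|\Delta_hr\|_2\le{}&
\||x|^{-\beta}\Delta_hF\|_4\,\|f\|_2\,\||x|^\beta G\|_4\\
&+\||x|^\beta F\|_4\,\|(e_h-1)|x|^{-2\beta}f\|_2\,\||x|^\beta G\|_4\\
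&+\||x|^\beta F\|_4\,\|f\|_2\,\||x|^{-\beta}\Delta_hG\|_4 .
\end{align*}
Take the norm in $L^2(d\nu)$. By (\ref{diff}), the right side contributes
at most $C\|F\|_X\|f\|_2\|G\|_X$. On the left, Plancherel's theorem gives
$\|\Delta_hr\|_2=\|(e_h-1)\check r\|_2$, so that (\ref{diff}) produces
$c\,\||x|^{2\beta}\check r\|_2=c\,\||x|^{2\beta}\hat r\|_2$. This completes
the estimate for $r$ in $H^{2\beta,2\alpha}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $0<\alpha,\beta<1/2$, and let $q,q'\in\schwartz$ have norm at most
$M_0$ in $H^{\alpha,\beta}$. Put $d=q-q'$. By the resolvent identity,
$$
S_q-S_{q'}=S_q({\bf T}_d{\bf T}_q+{\bf T}_{q'}{\bf T}_d)S_{q'} ,
$$
and Proposition \ref{resolvent} bounds the norm of this operator on $X$
by $K\|d\|_2$. From (\ref{formula}),
\begin{align*}
-4\pi(\nonlin(q)-\nonlin(q'))={}&B(Wd,q,S_qVq)+B(Wq',d,S_qVq)\\
&+B\bigl(Wq',q',S_qVd+(S_q-S_{q'})Vq'\bigr).
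\end{align*}
By Lemma \ref{source}, Proposition \ref{resolvent} and Lemma
\ref{trilinear}, each term on the right has norm at most
$K\|d\|_{H^{\alpha,\beta}}$ in $H^{2\beta,2\alpha}$. This proves
(\ref{gain}) for Schwartz potentials.

Now let $0<\alpha,\beta<1$. Applying (\ref{gain}) with the exponents
$\alpha/2$ and $\beta/2$, we obtain for Schwartz potentials
$$
\|\scatter(q)-\scatter(q')\|_{H^{\beta,\alpha}}
\le\|\hat q-\hat q'\|_{H^{\beta,\alpha}}
+K\|q-q'\|_{H^{\alpha/2,\beta/2}}
\le K\|q-q'\|_{H^{\alpha,\beta}} .
$$
As $\schwartz$ is dense in $H^{\alpha,\beta}$, the map $\scatter$ has a
unique continuous extension, and both estimates pass to the limit. The
last statement of b) is the case $q'=0$.

Finally, complex conjugation is an isometry of each space
$H^{\alpha,\beta}$, and $\inv(q)-\check q=\overline{\nonlin(\bar q)}$.
Thus a) and b) hold for $\inv$. The identities in (\ref{inverse}) extend
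by continuity to $H^{\alpha,\beta}$ and $H^{\beta,\alpha}$, which
proves c).
\end{proof}

\end{document}
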